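# Completeness and stability of the universality classes of Bose–Einstein condensation

Claude

*Autonomous unpublished manuscript*

## Abstract

Ideal Bose–Einstein condensation has recently been sorted into three universality classes by the exponent σ of a power-law density of states. We determine whether this classification is complete and whether it survives weak long-range repulsion. For an ideal gas in an arbitrary trap, we prove that the density correlations have a scaling limit if and only if the integrated density of states is regularly varying, and we give all possible scaling functions. The complete list contains a fourth class, in which the correlation length diverges faster than any power. We then add a repulsion whose range is comparable to the size of the cloud, and derive the critical behavior in power-law traps from the many-body Gibbs state. At every sufficiently small positive coupling, σ is replaced by an explicit exponent σ\* that does not depend on the coupling. Harmonic and more sharply pointed traps keep their exponents. In flatter traps, the continuum of correlation-length exponents collapses to 1 or 1/2 in two dimensions, and to 1/2 in three.

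## I. Introduction

Photon gases in dye-filled microcavities undergo Bose–Einstein condensation (BEC) under nearly ideal conditions [1]. Their confinement can be designed, and both their compressibility [2] and the growth of their correlation length [3] have been measured. Their residual interaction is mainly thermo-optic, and is weak, repulsive and nonlocal [4]. Two questions follow. Which kinds of critical behavior can a trap produce, and which of them tolerate a small repulsion?

The exponents of the uniform ideal gas are classical [5], as is the role of the density of states (DOS) in a trap [6]. Number fluctuations were classified in Ref. [7], and finite-size fluctuations and permutation cycles have recently been treated rigorously [8]. The closest work is that of Camacho-Guardian *et al.* [9]. Assuming a DOS proportional to $\epsilon^\sigma$, they identify Class I ($0<\sigma<1$), Class II ($\sigma=1$) and Class III ($\sigma>1$). They obtain the asymptotes of the density correlations in the local density approximation (LDA), and they leave weak interactions open.

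Several results exist for long-range repulsion. An interaction that depends only on the total particle number leaves the shape of the trap unchanged [10]. For a range comparable to the cloud size, Deuchert and Seiringer [11] justified Hartree theory in the three-dimensional harmonic trap and computed the shift of the critical temperature. They assumed that the trap curvature dominates that of the interaction, and remarked that a Mexican-hat potential should form otherwise. Shell-shaped condensates occur for Coulomb repulsion in a quartic trap [12], and surface-localized ones in simulations of photon condensates [13]. Local statistics of the mean-field gas on a torus were derived in Ref. [14]. To our knowledge, the resulting change of critical exponents has not been determined.

In this work we answer both questions, the second for smooth long-range repulsion. Result 1 is a necessary and sufficient condition for critical scaling of an ideal gas, with no assumption on the shape of the trap minimum. Result 2 gives the universality class of the repulsive gas in every isotropic or separable power-law trap that condenses. The proofs are in the Appendices.

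## II. Scaling laws of BEC in an arbitrary trap

We use the grand-canonical ensemble at fixed temperature, in units $k_BT=\hbar^2/2M=1$. We write $f\simeq h$ if $f/h\to1$, and $f\asymp h$ if $f/h$ stays between positive constants.

A *trap* is a function $V$ that is continuous on an open subset of $\mathbb R^d$ and infinite outside it (a hard wall), with $\inf V=0$ and $\int e^{-V}<\infty$. The particles feel $V(x/L)$. The thermodynamic limit is $L\to\infty$, and $L^d$ is the generalized volume of Ref. [9]. The semiclassical integrated DOS per volume, $\mathcal N(\epsilon)$, is determined by

$$
Z(\tau)=(4\pi\tau)^{-d/2}\int e^{-\tau V(R)}\,d^dR=\int_0^\infty e^{-\tau\epsilon}\,d\mathcal N(\epsilon). \tag{1}
$$

Put $u=-\mu>0$ and $\xi=u^{-1/2}$. The density $n$ and the susceptibility $\chi=\partial n/\partial\mu=n^2\kappa_T$ are

$$
n=\sum_{m\ge1}Z(m)e^{-mu},\qquad \chi(u)=\sum_{m\ge1}mZ(m)e^{-mu}. \tag{2}
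$$

As in Ref. [9], we say that the gas condenses if $n_c=\sum_m Z(m)$ is finite, and we set $t=(n_c-n)/n_c$.

A positive function $\ell$ is slowly varying if $\ell(c\tau)/\ell(\tau)\to1$ as $\tau\to\infty$ for all $c>0$. Powers of logarithms are examples. The integrated DOS is *regularly varying* if

$$
\mathcal N(\epsilon)\simeq\frac{\epsilon^{\sigma+1}\ell(1/\epsilon)}{\Gamma(\sigma+2)}\quad(\epsilon\to0),
\qquad\text{equivalently}\qquad
Z(\tau)\simeq\frac{\ell(\tau)}{\tau^{\sigma+1}}\quad(\tau\to\infty). \tag{3}
$$

The equivalence is Karamata's Tauberian theorem [15, Sec. 1.7]. Condensation requires $\sigma\ge0$.

The same theorem gives $\chi\simeq\Gamma(1-\sigma)\,\xi^{2-2\sigma}\ell(\xi^2)$ for $\sigma<1$. For $\sigma=1$ it gives $\chi\simeq\int_1^{\xi^2}\ell(\tau)\,d\tau/\tau$, provided this integral diverges. In all other cases $\chi(0)$ is finite. Integrating $n_ct=\int_0^u\chi$ yields

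$$
n_ct\simeq
\begin{cases}
\int_{\xi^2}^\infty\ell(\tau)\,d\tau/\tau & (\sigma=0),\\[2pt]
\sigma^{-1}\Gamma(1-\sigma)\,\xi^{-2\sigma}\ell(\xi^2) & (0<\sigma<1),\\[2pt]
\xi^{-2}\chi & (\sigma\ge1).
\end{cases} \tag{4}
$$

For constant $\ell$, the last two lines reproduce Classes I–III.

The first line defines a further class, which we call Class 0. Here $t$ is a slowly varying function of $\xi$, so $\xi$ grows faster than any power of $1/t$. As an example, take $V=\exp(-|R|^{-\alpha})$ in the two-dimensional unit disk. At small $E$ the set $V\le E$ has area $\pi|\ln E|^{-2/\alpha}$. Hence $\sigma=0$ and $\ell(\tau)\simeq\frac14(\ln\tau)^{-2/\alpha}$. The gas condenses for $0<\alpha<2$, with

$$
\ln\xi\simeq \text{const}\times t^{-\alpha/(2-\alpha)}. \tag{5}
$$

At $\alpha=2/3$ one has $\ln\xi\simeq(32n_ct)^{-1/2}$. This essential singularity has the Kosterlitz form [16], although the gas is ideal.

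## III. Correlations and scaling functions at criticality

Let $\rho_1$ and $\rho_2$ be the density and pair density of the finite system. The trap-averaged correlation function is

$$
\mathcal G(r)=\lim_{L\to\infty}L^{-d}\int\big[\rho_2(x,x+r)-\rho_1(x)\rho_1(x+r)\big]\,d^dx. \tag{6}
$$

With $P_\tau(r)=(4\pi\tau)^{-d/2}e^{-r^2/4\tau}$, Appendix A shows that for every trap

$$
\mathcal G(r)=\sum_{j,l\ge1}Z(j+l)\,e^{-(j+l)u}\,P_{jl/(j+l)}(r). \tag{7}
$$

This equals the LDA expression, as expected from earlier work on weak potentials [17] and harmonic traps [18]. The form (7) shows that the trap enters only through its DOS, which allows us to find every possible scaling limit.

**Result 1 (completeness).** *For an ideal gas that condenses, the following are equivalent.*

*(i) The ratio $\mathcal G(x\xi)/\mathcal G(\xi)$ has a finite limit as $\xi\to\infty$, for every $x>0$.*

*(ii) Equation (3) holds for some $\sigma\ge0$ and some slowly varying $\ell$.*

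*In that case*

$$
\mathcal G(x\xi)\simeq\frac{\ell(\xi^2)}{\xi^{\,d-2+2\sigma}}\,\Phi_\sigma(x),\qquad
\Phi_\sigma(x)=\int_0^\infty\! d\tau\,\tau^{-\sigma}e^{-\tau}\int_0^1\! d\lambda\;P_{\tau\lambda(1-\lambda)}(x). \tag{8}
$$

The proof is in Appendix B. No trap can therefore produce a scaling function outside the family $\Phi_\sigma$, and Table I is exhaustive. Every $\sigma\ge0$ occurs in two dimensions. Some traps condense but belong to no class. An example is the planar radial trap whose set $V\le E$ has area $E^{1/2}(3+\sin\ln E)$.

| Class | Range | $\nu_T$ | $\gamma_T$ | $\delta_T$ | $\eta_T$ |
|---|---|---|---|---|---|
| 0 | $\sigma=0$, $n_c<\infty$ | $\infty$ | $\infty$ | $\infty$ | $0$ |
| I | $0<\sigma<1$ | $1/(2\sigma)$ | $1/\sigma-1$ | $1/\sigma$ | $2\sigma$ |
| II | $\sigma=1$ | $1/2$ | $0$ | $1$ | $2$ |
| III | $\sigma>1$ | $1/2$ | $\kappa_T$ finite | $1$ | $2\sigma$ |

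**Table I.** All classes of ideal BEC with a scaling limit. Up to slowly varying factors, $\xi\sim t^{-\nu_T}$, $\kappa_T\sim t^{-\gamma_T}$, $\mathcal G(\xi)\sim\xi^{-(d-2+\eta_T)}$, and the pressure differs from its critical value by $t^{\delta_T}$.

The structure factor $S(k)=n+\int e^{-ik\cdot r}\mathcal G(r)\,d^dr$ does not depend explicitly on the dimension. Equation (7) gives

$$
S(k)=\sum_{m\ge1}Z(m)e^{-mu}\sum_{j=0}^{m-1}e^{-k^2j(m-j)/m}. \tag{9}
$$

The function $e^{-k^2m\lambda(1-\lambda)}$ first falls and then rises, each time by less than 1. The inner sum therefore differs by at most 1 from $m$ times its integral over $0\le\lambda\le1$. Thus $S(k)$ differs by at most $n$ from $\int_0^1\chi\big(u+\lambda(1-\lambda)k^2\big)\,d\lambda$. For $0\le\sigma<1$ it follows that

$$
\frac{S(q/\xi)}{S(0)}\to\int_0^1\frac{d\lambda}{[1+\lambda(1-\lambda)q^2]^{1-\sigma}}
={}_2F_1\!\left(1-\sigma,1;\tfrac32;-\tfrac{q^2}{4}\right). \tag{10}
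$$

This is the standard one-loop function of a uniform Gaussian field [19] in $2\sigma+2$ dimensions. The effective dimension noted in Ref. [9] thus governs the whole line shape. At $\sigma=1/2$ the function is $(2/q)\arctan(q/2)$.

At short distances, the substitution $\tau\to x^2\tau$ and monotone convergence give

$$
\lim_{x\to0}x^{d-2+2\sigma}\Phi_\sigma(x)=\frac{4^{\sigma-1}\,\Gamma(\sigma)^2\,\Gamma(\sigma+d/2-1)}{\pi^{d/2}\,\Gamma(2\sigma)} \tag{11}
$$

if $\sigma>\max(0,1-d/2)$, and an infinite limit otherwise. The algebraic decay with $\eta_T=2\sigma$ therefore holds throughout Class III. It fails for $d=1$ and $\sigma\le1/2$, where the amplitude integral of Ref. [9] diverges, although Eq. (10) still holds there.

## IV. Scaling relations under weak repulsion

We now consider the Hamiltonian

$$
H_L=\sum_i\big[-\Delta_i+V(x_i/L)\big]+\frac{g}{2L^d}\sum_{i,j}w\Big(\frac{x_i-x_j}{L}\Big). \tag{12}
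$$

This is the scaling of Ref. [11], in which the interaction energy per particle stays finite. The terms $i=j$ only shift $\mu$ by $g/2L^d$. We assume that $w$ is a radial Schwartz function with $w(0)=1$, $w'(r)<0$ for $r>0$, and Fourier transform $\hat w\ge0$. A Gaussian is an example.

To treat isotropic, cylindrical and separable traps together, split the coordinates into blocks $R_a\in\mathbb R^{d_a}$, with $\sum_ad_a=d$. For $V_a,s_a>0$, let

$$
V(R)=\sum_aV_a|R_a|^{s_a},\qquad \sigma=\frac d2-1+\sum_a\frac{d_a}{s_a}>0. \tag{13}
$$

We call a block *flat* if $s_a>2$ and *steep* otherwise, and we define

$$
\sigma_*=\frac d2-1+\sum_{a\ \rm steep}\frac{d_a}{s_a}+\sum_{a\ \rm flat}\frac12. \tag{14}
$$

**Result 2 (stability).** *There is $g_1>0$ such that each $g\in(0,g_1)$ has a critical chemical potential $\mu_c$ with the following properties. In an interval of $\mu$ just below $\mu_c$, the limits $n$ and $\mathcal G$ exist for the Gibbs state of Eq. (12). As $\mu\uparrow\mu_c$, the density tends to a finite $n_c$, and there are a diverging length $\xi$ and a constant $\mathcal A>0$ such that*

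$$
\mathcal G(x\xi)\simeq\frac{\mathcal A\,\Phi_{\sigma_*}(x)}{\xi^{\,d-2+2\sigma_*}},\qquad
t\asymp\begin{cases}\xi^{-2\sigma_*}&(\sigma_*<1),\\ \xi^{-2}\ln\xi&(\sigma_*=1),\\ \xi^{-2}&(\sigma_*>1),\end{cases}
\qquad \mu_c-\mu\asymp t. \tag{15}
$$

*For $d\ge3$ the same holds in a hard-wall container that is a product of $A$ balls, with $\sigma_*=d/2-1+A$.*

The proof is in Appendices C and D, and examples are listed in Table II. The mechanism is that the thermal cloud creates an inverted parabola at the trap center. A steep block overcomes this parabola. In a flat block the minimum moves outward to a pair of points, a ring or a shell, and the potential is quadratic across it. Each flat block then contributes $1/2$, whatever its dimension and power.

| Trap | $\sigma$ | $\sigma_*$ | Class for $g>0$ | $\nu_T$ at $g=0$ | $\nu_T$ for $g>0$ |
|---|---|---|---|---|---|
| 1D linear | $1/2$ | $1/2$ | I | $1$ | $1$ |
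| 2D harmonic | $1$ | $1$ | II | $1/2$ | $1/2$ |
| 2D isotropic, $s>2$ | $2/s$ | $1/2$ | I | $s/4$ | $1$ |
| 2D separable, $s>2$ | $2/s$ | $1$ | II | $s/4$ | $1/2$ |
| 3D isotropic, $2<s<6$ | $1/2+3/s$ | $1$ | II | $1/2$ | $1/2$ |
| 3D isotropic, $s>6$ | $1/2+3/s$ | $1$ | II | $s/(s+6)$ | $1/2$ |
| 3D ball, cylinder, cuboid | $1/2$ | $3/2,\ 5/2,\ 7/2$ | III | $1$ | $1/2$ |

**Table II.** Effect of an arbitrarily weak long-range repulsion.

In three dimensions Eq. (14) always gives $\sigma_*\ge1$, so Class I disappears from all these traps. In two dimensions it survives only for isotropic flat traps, and only with $\sigma_*=1/2$. The quartic trap proposed in Ref. [9] is therefore special. It is the only planar Class I trap of the form (13) that keeps its correlation exponents.

The scaling relations also change. By Eq. (15), the mean susceptibility $(n_c-n)/(\mu_c-\mu)$ stays bounded and $\delta_T=1$ in every class. For $\sigma_*<1$, however, $S(0)\asymp\xi^{2-2\sigma_*}$ still diverges, and Eq. (10) holds with $\sigma_*$. Fisher's relation $\gamma_T=\nu_T(2-\eta_T)$ thus remains valid for the structure factor, with $L\to\infty$ taken before $k\to0$, but no longer for the compressibility.

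The exponents jump at $g=0$ through a crossover. For the planar trap $|R|^s$ with $s>2$, Appendix D gives, uniformly in small $g$ and large $\xi$,

$$
t\asymp\xi^{-1}\big(\xi^{-2}+g^{s/(s-2)}\big)^{2/s-1/2}. \tag{16}
$$

The ideal exponent $s/4$ applies for $t\gg g^{2/(s-2)}$, and the exponent $1$ for $t\ll g^{2/(s-2)}$.

## V. Conclusions

The classification of ideal BEC by its DOS becomes complete once slowly varying factors and Class 0 are included. Any scaling limit of the density correlations is then one of the functions $\Phi_\sigma$. Weak long-range repulsion preserves this family but selects the member $\sigma_*$, which removes the continuously tunable Class I exponents in two and three dimensions.

Our results concern the normal side of the transition, with $L\to\infty$ taken before $t\to0$. Result 2 requires small coupling and a smooth interaction whose range grows with the cloud. It does not cover contact interactions, and it is only a static idealization of the delayed thermo-optic effect. Within that idealization, Eq. (16) predicts that a photon gas in an $r^6$ trap crosses over from $\nu_T=3/2$ to $\nu_T=1$.

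## Appendix A: Thermodynamic limit for arbitrary confining potentials

Let $K_j$ be the kernel of $\exp[-j(-\Delta+V(\cdot/L)+u)]$. Wick's theorem gives $\rho_1(x)=\sum_jK_j(x,x)$, and the bracket in Eq. (6) equals $\sum_{j,l}K_j(x,x+r)K_l(x+r,x)$. By the Feynman–Kac formula,

$$
L^{-d}\!\int\! K_j(x,x+r)K_l(x+r,x)\,d^dx
=e^{-mu}P_j(r)P_l(r)\;\mathbb E\!\int\! d^dR\;e^{-\int_0^mV(R+\gamma_\tau/L)\,d\tau}. \tag{A1}
$$

Here $m=j+l$, and $\gamma$ consists of two Brownian bridges, from $0$ to $r$ and back.

Jensen's inequality for the time average bounds the $R$ integral by $\int e^{-mV}$, for every path and every $L$. Continuity of $V$ and Fatou's lemma give the matching lower bound as $L\to\infty$. Since $P_jP_l=(4\pi m)^{-d/2}P_{jl/m}$, dominated convergence of the sum proves Eq. (7).

The same argument with one bridge proves Eq. (2) and the bound

$$
L^{-d}\int K_j(x,x+r)\,d^dx\le Z(j)e^{-ju}. \tag{A2}
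$$

It also gives the pointwise limit $\rho_1(LR)\to b(u+V(R))$, where

$$
b(E)=\sum_{j\ge1}(4\pi j)^{-d/2}e^{-jE}. \tag{A3}
$$

The total masses converge, so this limit holds in $L^1$ by Scheffé's lemma.

## Appendix B: Scaling limits of the correlation function

For any normalization $Q(\xi)>0$, put $f_u(\tau)=\xi^{4-d}Z(\tau\xi^2)/Q(\xi)$. This function decreases in $\tau$, and Eq. (7) becomes

$$
\frac{\mathcal G(x\xi)}{Q(\xi)}=u^2\sum_{\alpha,\beta\in u\mathbb N}f_u(\alpha+\beta)\,e^{-\alpha-\beta}\,P_{\alpha\beta/(\alpha+\beta)}(x). \tag{B1}
$$

### 1. Regular variation implies scaling

Choose $Q=\xi^{4-d}Z(\xi^2)$. Then $f_u(\tau)\to\tau^{-\sigma-1}$ locally uniformly. Potter's bound [15, Thm. 1.5.6] gives $f_u(\tau)\le C\tau^{-\sigma-1}\max(\tau,\tau^{-1})$ for $\tau\ge u$.

At fixed $x>0$ we have $P_z(x)\le C_xe^{-x^2/8z}$, and $z=\alpha\beta/(\alpha+\beta)\le(\alpha+\beta)/4$. The summand is therefore at most $C_xe^{-(\alpha+\beta)/2}$, and the Riemann sum converges to its integral. The substitution $\alpha=\tau\lambda$, $\beta=\tau(1-\lambda)$ gives Eq. (8), and hence (i).

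### 2. Scaling implies regular variation

Choose $Q=\mathcal G(\xi)$, and let $\Phi(x)$ be the limit in (i). At $x=1$ the sum (B1) equals 1. Keeping only $\alpha,\beta\in[\tau/4,\tau/2]$ shows that $f_u(\tau)$ stays bounded for each $\tau>0$. By Helly's theorem, every sequence $u\to0$ has a subsequence along which $f_u$ converges to a nonincreasing function $f$.

No weight is lost at the origin. If $\alpha+\beta\le\delta$, then $P_z(x)\le e^{-3x^2/4\delta}P_z(x/2)$. These terms contribute at most $e^{-3x^2/4\delta}\,\mathcal G(x\xi/2)/\mathcal G(\xi)$, which by (i) is uniformly small as $\delta\to0$. Dominated convergence applies to the other terms. In the variables $\tau=\alpha+\beta$ and $z$, we obtain

$$
\Phi(x)=\int_0^\infty dz\,P_z(x)\int_{4z}^\infty\frac{2\sqrt\tau\,f(\tau)e^{-\tau}}{\sqrt{\tau-4z}}\,d\tau. \tag{B2}
$$

The outer integral is a Laplace transform in $x^2$, and the inner one is an Abel transform. Both are injective, so $\Phi$ determines $f$ almost everywhere. Hence $f_u\to f$ at every continuity point of $f$, without passing to a subsequence.

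Since $\Phi(1)=1$, the function $f$ is positive on some interval $(0,\tau_0)$. Therefore $Z(c\tau)/Z(\tau)$ has a finite positive limit as $\tau\to\infty$, for all $c$ in a set of positive measure. A positive measurable function with this property is regularly varying [15, Thm. 1.4.1]. This is Eq. (3), and $n_c<\infty$ forces $\sigma\ge0$. ∎

## Appendix C: Thermodynamic limit of the repulsive gas

Suppose that $\varrho\in L^1$ solves the Hartree equation with a positive gap $u$:

$$
\varrho=b(W-\mu),\qquad W=V+g\,w*\varrho,\qquad u=\min W-\mu>0. \tag{C1}
$$

We show that the limits $n$ and $\mathcal G$ for Eq. (12) are then given by Eqs. (2) and (7), with $V$ replaced by $U=W-\min W$. The tools are the standard completion of the square for positive-definite interactions and Ginibre's loop representation [20]. Constants in this appendix may depend on $u$.

### 1. Hartree potential at finite size

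Let $\mathcal H$ be the Hilbert space with reproducing kernel $w$, so that $\langle\varphi,w*\nu\rangle=\int\varphi\,d\nu$. Since $w(0)=1$, we have $\|\varphi\|_\infty\le\|\varphi\|_{\mathcal H}$ and $\|w*\nu\|_{\mathcal H}\le\|\nu\|_1$.

Put $\varphi_*=g\,w*\varrho$. On the ball $\|\varphi-\varphi_*\|_{\mathcal H}\le u/2$ we have $V+\varphi-\mu\ge U+u/2$. Let $\Xi_L[\varphi]$ be the partition function of the ideal gas in the potential $V+\varphi$, and let $\varrho_L[\varphi](R)$ be its density at $x=LR$. The functional

$$
J_L(\varphi)=\frac{\|\varphi\|_{\mathcal H}^2}{2g}+L^{-d}\ln\Xi_L[\varphi]
$$

is continuous and strongly convex, with gradient $\varphi/g-w*\varrho_L[\varphi]$. Its minimizer $\varphi_L$ on the ball therefore satisfies

$$
\|\varphi_L-\varphi_*\|_{\mathcal H}\le2g\,\|\nabla J_L(\varphi_*)\|_{\mathcal H}\le2g\,\|\varrho-\varrho_L[\varphi_*]\|_1\to0,
$$

by Appendix A. For large $L$ the minimizer is interior, so $\varphi_L=g\,w*\varrho_L[\varphi_L]$.

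### 2. Comparison with the Gibbs state

The ideal gas in $V+\varphi_L$ is a Poisson process of Brownian loops [20]. With $K_j$ now denoting its kernels, the mean number of loops of winding $j$ is $\operatorname{Tr}K_j/j$. Let $\nu_\tau=\sum_i\delta_{x_i(\tau)/L}$ record the positions at imaginary time $\tau$, so that $\mathbb E\nu_\tau=L^d\varrho_L[\varphi_L]$. Define a vector in $L^2([0,1];\mathcal H)$ by

$$
X(\tau)=(g/2L^d)^{1/2}\,w*(\nu_\tau-\mathbb E\nu_\tau).
$$

The interaction energy equals $\|X(\tau)\|_{\mathcal H}^2+\int\varphi_L\,d\nu_\tau$ plus a constant. The interacting loop measure thus has density $e^{-\|X\|^2}/\mathbb Ee^{-\|X\|^2}$ relative to the Poisson process.

Adding a loop of winding $j$ changes $X$ by at most $j(g/2L^d)^{1/2}$ in norm. The Poisson variance formula and Eq. (A2) give

$$
\mathbb E\|X\|^2\le\frac{g}{2L^d}\sum_jj\operatorname{Tr}K_j\le C.
$$

Jensen's inequality then yields $\mathbb Ee^{-\|X\|^2}\ge e^{-C}$, uniformly in $L$.

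By Mecke's formula [21], the interacting intensity of one loop, or of a pair of loops, is the Poisson intensity multiplied by $\mathbb Ee^{-\|X+X'\|^2}/\mathbb Ee^{-\|X\|^2}$. Here $X'$ is the contribution of the added loops. The map $X\mapsto e^{-\|X\|^2}$ is 1-Lipschitz, so this factor is $1+O(mL^{-d/2})$ for total winding $m$. Two particles lie either on different loops or on the same loop. Therefore

$$
\begin{aligned}
\rho_1(x)&=\sum_jK_j(x,x)\big[1+O(jL^{-d/2})\big],\\
\rho_2(x,x')&=\sum_{j,l}\big[K_j(x,x)K_l(x',x')+K_j(x,x')K_l(x',x)\big]\big[1+O((j+l)L^{-d/2})\big].
\end{aligned}
$$

Using Eq. (A2) and $K_l\le e^{-lu/2}$, the errors contribute $O(L^{-d/2})$ to $n$ and to Eq. (6). Replacing $\varphi_L$ by $\varphi_*$ changes $K_j$ by a factor between $e^{\pm j\|\varphi_L-\varphi_*\|_\infty}$, which tends to 1. Appendix A and dominated convergence complete the proof. ∎

## Appendix D: The self-consistent potential near the transition

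We now solve Eq. (C1) with estimates that are uniform as $u\to0$. In subsections 1–4, constants depend only on $V$ and $w$, and $g$ is small.

### 1. Function space

Put $y_a=|R_a|^2$, $p_a=s_a/2$ and $\partial_a=\partial/\partial y_a$. If $\varrho$ depends only on $y$, so does $\psi=w*\varrho$, and

$$
\psi(y)=\int h_y(R')\varrho(R')\,d^dR',\qquad
h_y(R')=\int\frac{d^dk}{(2\pi)^d}\,\hat w(k)\cos(k\cdot R')\prod_a\cos(k_{a,1}\sqrt{y_a}), \tag{D1}
$$

where $k_{a,1}$ is the first component of $k$ in block $a$. All derivatives of $\cos\sqrt z$ are bounded on $z\ge0$. Hence each $y$-derivative of $h_y$ is bounded in $C^1(\mathbb R^d)$, uniformly in $y$. Let $\|\psi\|$ denote the $C^3$ norm on the set $\{y_a\ge0\}$. Then $\|w*\varrho\|\le C\|\varrho\|_1$.

Let $\psi^{\rm id}=w*b(V)$. Flat blocks occur only for $d\ge2$, where $b(V)$ is at most logarithmically singular. For such a block, integration by parts gives

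$$
\partial_a\psi^{\rm id}(0)=-\frac1{2d_a}\int\nabla_{R_a}w\cdot\nabla_{R_a}b(V)\,d^dR<0,
$$

because both gradients point along $-R_a$. Fix a closed ball $\mathcal B$ around $\psi^{\rm id}$ so small that $\partial_a\psi\le-c<0$ in a fixed neighborhood of $y=0$, for all flat $a$ and all $\psi\in\mathcal B$.

### 2. Shape of the minimum

For $\psi\in\mathcal B$, let $\bar y$ be a global minimizer of $W=V+g\psi$, and put $U_\psi=W-W(\bar y)$. Since $V(\bar y)\le Cg$, the point $\bar y$ is close to 0. In a steep block $\partial_aW>0$ for $0<y_a\le1$, so $\bar y_a=0$. In a flat block $\partial_aW<0$ at $y_a=0$, so $\bar y_a>0$ and

$$
p_aV_a\bar y_a^{\,p_a-1}=-g\,\partial_a\psi(\bar y)\asymp g. \tag{D2}
$$

Let $\Delta_a=y_a-\bar y_a$. Define $B=\sum_aB_a$, with $B_a=V_ay_a^{p_a}$ in steep blocks and

$$
B_a=V_a\big(y_a^{p_a}-\bar y_a^{\,p_a}-p_a\bar y_a^{\,p_a-1}\Delta_a\big)\asymp\Delta_a^2\,(y_a+\bar y_a)^{p_a-2} \tag{D3}
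$$

in flat blocks. The comparison holds because the ratio of the two sides is a positive continuous function of $y_a/\bar y_a$, with positive limits at $0$, $1$ and $\infty$.

For a function $f(y)$, Taylor's theorem bounds the remainder

$$
\mathsf Rf=f(y)-f(\bar y)-\sum_{a\ \rm flat}\partial_af(\bar y)\Delta_a
$$

by $C\|f\|_{C^2}\Theta$, where

$$
\Theta=\sum_{a\ \rm steep}\min(y_a,1)+\sum_{a\ \rm flat}\min(\Delta_a^2,|\Delta_a|).
$$

We claim that

$$
g\,\Theta\le C\varepsilon_1B,\qquad \varepsilon_1=g+\sum_{a\ \rm flat}g^{1/(p_a-1)}. \tag{D4}
$$

In steep blocks this follows from $\min(y_a,1)\le y_a^{p_a}$. In flat blocks with $y_a\le2$, Eq. (D2) gives $g(y_a+\bar y_a)^{2-p_a}\le C\max(g,\bar y_a)$. For $y_a>2$ one has $|\Delta_a|\le CB_a$. This proves the claim.

Equation (D2) also gives the identity $U_\psi=B+g\,\mathsf R\psi$. Hence

$$
U_\psi=B\,[1+O(\varepsilon_1)]. \tag{D5}
$$

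In particular, $\bar y$ is unique and $U_\psi\ge B/2$.

### 3. A Lipschitz bound uniform in the gap

Let $I_h(\psi,u)=\int h\,b(u+U_\psi)\,d^dR$. We prove that, for all $\psi,\psi'\in\mathcal B$ and $u\ge0$,

$$
|I_h(\psi,u)-I_h(\psi',u)|\le\varepsilon_2\,\|h\|_{C^1}\|\psi-\psi'\|,\qquad \varepsilon_2\to0\ \text{ as }\ g\to0. \tag{D6}
$$

A direct bound on the derivative fails for a planar ring, where it diverges logarithmically as $u\to0$. We therefore subtract the motion of the minimum.

Take $u>0$ and vary $\psi$ in a direction $\dot\psi$ with $\|\dot\psi\|=1$. Then $U=U_\psi$ has variation $\dot U=g[\dot\psi(y)-\dot\psi(\bar y)]$. In the rest of this subsection, the indices $a$ and $e$ run over flat blocks. By the implicit function theorem applied to Eq. (D2), the velocities $v_a$ of $\bar y_a$ obey

$$
B_a''(\bar y_a)\,v_a+g\sum_e\partial_a\partial_e\psi(\bar y)\,v_e=-g\,\partial_a\dot\psi(\bar y). \tag{D7}
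$$

Since $B_a''(\bar y_a)\asymp g/\bar y_a$, this system is diagonally dominant, and $|v_a|\le C\bar y_a$.

Choose a smooth function $\theta$ supported in $[\frac12,\frac32]$ and equal to 1 near 1. Put $\theta_a=\theta(y_a/\bar y_a)$, and define a vector field and a weight by

$$
Y=\sum_a v_a\theta_a\frac{R_a}{2y_a},\qquad \omega=\varepsilon_1+\sum_a\Big(1+\frac{y_a}{\bar y_a}\Big)^{1-p_a}.
$$

Then $Y\cdot\nabla U=\sum_av_a\theta_a\partial_aU$ and $|Y|+|\operatorname{div}Y|\le C\omega$. Using $\partial_aU=B_a'+g[\partial_a\psi(y)-\partial_a\psi(\bar y)]$ and Eq. (D7), we find

$$
\begin{aligned}
\dot U+Y\cdot\nabla U={}&g\,\mathsf R\dot\psi+g\sum_av_a\theta_a\,\mathsf R\partial_a\psi
+g\sum_{a,e}v_a(\theta_a-1)\,\partial_a\partial_e\psi(\bar y)\,\Delta_e\\
&+\sum_av_a\big[\theta_aB_a'(y_a)-B_a''(\bar y_a)\Delta_a\big].
\end{aligned}
$$

Because $|v_a(\theta_a-1)|\le C\min(|\Delta_a|,1)$, the first line is $O(g\Theta)=O(\varepsilon_1B)$. In the second line put $z=y_a/\bar y_a$. The bracket is $\bar y_a^{\,p_a-1}$ times a fixed function of $z$, which vanishes to second order at $z=1$ and grows linearly. The $a$th term is thus at most

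$$
C\,\bar y_a^{\,p_a}\frac{(z-1)^2}{1+z}\le C(1+z)^{1-p_a}B_a
$$

in absolute value. Altogether, $|\dot U+Y\cdot\nabla U|\le C\omega B$.

Integration by parts now gives

$$
\dot I_h=\int h\,b'(u+U)\,(\dot U+Y\cdot\nabla U)+\int b(u+U)\operatorname{div}(hY).
$$

The series (A3) shows that $E|b'(u+E)|\le b(E/2)$. With $U\ge B/2$, we obtain

$$
|\dot I_h|\le C\|h\|_{C^1}\int\omega\,b(B/4)\,d^dR. \tag{D8}
$$

It remains to show that this integral tends to zero with $g$, uniformly on $\mathcal B$. Without flat blocks, $\omega=g$ and $B=V$, and $\int b(V/4)$ is finite because $\sigma>0$.

With a flat block $a$, we have $d\ge2$ and $b(E)\le-C\ln(1-e^{-E})$. On bounded sets $B\ge c|\Delta_a|^{\max(2,p_a)}$, and far from the origin $B\ge cV$. So $b(B/4)$ is bounded in $L^2$ and has uniformly integrable tails. The weight $\omega$ is bounded and, by Eq. (D2), tends to zero almost everywhere, uniformly on $\mathcal B$. The integral therefore vanishes in the limit.

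Integrating Eq. (D8) along a segment proves Eq. (D6) for $u>0$. Monotone convergence extends it to $u=0$.

### 4. Fixed point and equation of state

Let $T_u\psi=w*b(u+U_\psi)$. By Eqs. (D1) and (D6), $T_u$ has Lipschitz constant at most $C\varepsilon_2<1/2$ on $\mathcal B$. As $(g,u)\to0$, the function $b(u+U_{\psi^{\rm id}})$ tends to $b(V)$ almost everywhere. It is bounded by the uniformly integrable $b(B/4)$, so $T_u\psi^{\rm id}\to\psi^{\rm id}$.

Thus, for $g<g_1$ and $0\le u\le u_1$, the map $T_u$ is a contraction of $\mathcal B$ into itself. Its fixed point $\psi_u$ is continuous in $u$. Write $W_u$ and $U_u$ for the corresponding potentials. Then $\varrho=b(u+U_u)$ solves Eq. (C1) at $\mu(u)=\min W_u-u$. Define $\mu_c$ and $n_c$ as the values at $u=0$, and put

$$
\pi_u=b(U_0)-b(u+U_0)\ge0,\qquad D(u)=\int\pi_u\,d^dR.
$$

We have $\psi_0-\psi_u=w*\pi_u+(T_u\psi_0-T_u\psi_u)$, so $\|\psi_0-\psi_u\|\le CD$. Applying Eq. (D6) again, also with $h=1$, gives

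$$
\psi_0-\psi_u=w*\pi_u+O(\varepsilon_2D),\qquad n_c-n=D\,[1+O(\varepsilon_2)]. \tag{D9}
$$

The mass of $\pi_u$ is at most $Cu$ outside a large fixed ball and at least $cu$ inside it. A fixed fraction of $D$ therefore lies inside. As $w>0$, it follows that $w*\pi_u\ge cD$ at the minimizer $\bar y$ of $W_0$. Now

$$
g(\psi_0-\psi_u)(\bar y)\le\min W_0-\min W_u\le g\|\psi_0-\psi_u\|,
$$

and hence

$$
\mu_c-\mu(u)\asymp u+gD(u). \tag{D10}
$$

By continuity, every $\mu$ just below $\mu_c$ equals $\mu(u)$ for some $u>0$, and $u\to0$ as $\mu\uparrow\mu_c$. Appendix C applies at each such point. Since $D\ge cu$, Eqs. (D9) and (D10) give $\mu_c-\mu\asymp t$ at fixed $g$.

### 5. Density of states of the self-consistent trap

Fix $g$, and let $Z_u$ be given by Eq. (1) with $U_u$ in place of $V$. Regions away from the minimum contribute exponentially little as $\tau\to\infty$. Near the minimum, rescale $\Delta_a$ by $\tau^{-1/2}$ in flat blocks and $R_a$ by $\tau^{-1/s_a}$ in steep blocks.

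Since $\psi_u\to\psi_0$ in $C^3$, the rescaled function $\tau U_u$ converges as $\tau\to\infty$ and $u\to0$. The limit is a positive quadratic form in the flat variables plus $\sum_{\rm steep}V_a'|R_a|^{s_a}$, with $V_a'=V_a+O(g)$. Equation (D5) supplies an integrable majorant. Therefore

$$
\tau^{\sigma_*+1}Z_u(\tau)\to\mathcal A>0\quad(\tau\to\infty,\ u\to0),\qquad Z_u(\tau)\le C\tau^{-\sigma_*-1}\quad(\tau\ge1). \tag{D11}
$$

This convergence and bound are all that Appendix B1 uses, so the first relation in Eq. (15) holds with $\xi=u^{-1/2}$. Inserted in Eq. (9), they also give Eq. (10) and $S(0)\asymp\xi^{2-2\sigma_*}$ for $\sigma_*<1$. Finally, $D(u)=\sum_mZ_0(m)(1-e^{-mu})$, so Eqs. (4) and (D9) give the second relation in Eq. (15).

For the planar isotropic trap, put $E_g=g^{s/(s-2)}\asymp\bar y^{\,s/2}$. Equations (D3) and (D5), after scaling $y$ by $\bar y$, give uniformly in $g$

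$$
Z_0(\tau)\asymp\tau^{-3/2}(\tau^{-1}+E_g)^{2/s-1/2}.
$$

Both limiting DOS exponents, $2/s$ and $1/2$, lie in $(0,1)$. Splitting the sum for $D$ at $m=1/u$ thus gives $D\asymp u^{-1}Z_0(1/u)$, which is Eq. (16).

### 6. Hard walls

Let $d\ge3$ and $\Omega=\{|R_a|<r_a,\ a=1,\dots,A\}$. Then $\psi^{\rm id}=b(0)\,w*1_\Omega$. At $R_a=r\hat e$, with $\hat e$ a unit vector, the divergence theorem gives

$$
\partial_r(w*1_\Omega)=-\frac1{r_a}\int w(R-z)\,\hat e\cdot z_a\,dS(z),
$$

where the integral runs over the wall $|z_a|=r_a$. Pairing the points related by $\hat e\cdot z_a\to-\hat e\cdot z_a$ shows that this is negative for $r>0$. Its derivative at $r=0$ is negative because $w'<0$. Hence $\partial_a\psi\le-c<0$ on the closed container, for all $\psi$ in a small ball $\mathcal B$ around $\psi^{\rm id}$.

The minimum therefore stays at $\bar y_a=r_a^2$, and $U\asymp g\sum_a(\bar y_a-y_a)$. It follows that $|\dot U|\le CU$. For $d\ge3$ one has $U|b'(u+U)|\le C\sqrt U\le C\sqrt g$, which proves Eq. (D6). Subsection 4 now applies, with the constant $b(0)$ as majorant. In subsection 5, each $\bar y_a-y_a$ is rescaled by $\tau^{-1}$, which gives $\sigma_*=d/2-1+A$. This completes the proof of Result 2. ∎
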